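\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Q}[thm]{Question}

\newcommand{\HTop}{\mathrm{Ho}(\mathsf{Top})}
\newcommand{\SSh}{\mathsf{SSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\textbf{Shape categories are not localizations\\ of the homotopy category}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calder, Hastings and Cathey proved that the strong shape category of compact
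metric spaces is obtained from their homotopy category by inverting the strong
shape equivalences. We show that this fails for general spaces. The comparison
functor is neither full nor faithful. Moreover, there are $2^{\aleph_0}$
finite-dimensional, locally compact, separable metrizable spaces of the same
strong shape, no two of which are joined by a zigzag of shape equivalences,
whatever the intermediate spaces.

The obstruction is a graded ring, the \textit{reduced power cohomology} of an
$\infty$-topos. Every map which is a shape equivalence induces an isomorphism
of these rings, and yet the product is not determined by the strong shape.

The same examples apply to topoi. They also give a negative answer to Melikhov's
question whether fine shape and strong shape coincide for locally connected
coronated ANRs. Finally, we determine which towers of countable abelian groups
are fundamental pro-groups of spaces.
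\end{abstract}

\medskip

\textsf{MSC-class:} $55$P$55$; $54$C$56$; $55$N$05$; $55$Q$07$; $18$N$60$.

\tableofcontents

\section{Introduction}

In \cite{ch,ca} it is shown that the strong shape category of compact metric
spaces is the localization of their homotopy category at the strong shape
equivalences. Together with the results of \cite{eh}, this implies that two
compacta have the same shape exactly when they are joined by continuous maps
$X\rightarrow Z\leftarrow Y$ which are shape equivalences. For arbitrary spaces,
strong shape equivalences were introduced in \cite{dn1}, and a description by
localization was given in \cite{dn2}. That description, however, localizes a
category of \textit{inverse systems} of spaces, and leaves undecided whether the
spaces themselves suffice. In other words, if $sse$ and $se$ denote the strong
shape equivalences and the shape equivalences, one has comparison functors
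$$\lambda_{s}:\HTop[sse^{-1}]\longrightarrow \SSh, \qquad
\lambda:\HTop[se^{-1}]\longrightarrow \Sh.$$
The \textit{localization problem} asks whether $\lambda_{s}$ is an equivalence,
or at least whether spaces of the same strong shape are joined by a zigzag of
shape equivalences. This paper answers both questions in the negative.

\medskip

\noindent\textbf{Theorem} (see \ref{tobj} and \ref{tmor}). \textit{The functors
$\lambda_{s}$ and $\lambda$ are neither full nor faithful. There is a family of
$2^{\aleph_0}$ connected, locally compact, separable metrizable spaces of
dimension at most four, all of the same strong shape, no two of which are joined
by a zigzag of shape equivalences of topological spaces.}

\medskip

\textbf{Reduced power cohomology.} We need an invariant which sends shape
equivalences to isomorphisms but is not an invariant of strong shape. Let $k$ be
a field. Take the derived product of countably many copies of the constant sheaf
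$k$, and divide it by their direct sum. The result is a sheaf of algebras, and we
denote its cohomology ring by $Q^{*}(X;k)$ (Definition \ref{dq}). An exact
sequence relates it to cohomology with constant coefficients, so shape
equivalences induce isomorphisms on $Q^{*}$. The product does not appear in this
sequence, and a shape morphism which does not come from continuous maps need not
respect it. \\

\textbf{Archipelagos.} Given finite complexes $L_{1},L_{2},\dots$, form their
shrinking wedge and attach to each $L_{j}$ a cone of height one. The strong shape
of the resulting space depends only on the suspensions $\Sigma L_{j}$
(Proposition \ref{pshape}). Its ring $Q^{*}$ remembers the cup products of the
$L_{j}$ for large $j$ (Proposition \ref{pring}). The simplest pair of examples is
therefore given by $L_{j}=S^{1}\times S^{1}$ and
$L_{j}=S^{1}\vee S^{1}\vee S^{2}$. \\

\textbf{Applications.} As $Q^{*}$ is defined for all $\infty$-topoi, the
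conclusion persists when topoi are allowed in the zigzags (Corollary
\ref{ctopos}). In the introduction of \cite{me}, S. Melikhov asks whether fine
shape coincides with strong shape for locally connected coronated ANRs, and
whether the two theories can be separated by higher homotopy groups. Corollary
\ref{cfine} answers both questions. Finally, we show that a tower of countable
abelian groups is the fundamental pro-group of a space if and only if it is
Mittag-Leffler or pro-finitely generated (Theorem \ref{tpi}). \\

\bigskip

\noindent\textbf{Related works.} The closest earlier result is Melikhov's
example, detected by the fundamental group, showing that fine shape is strictly
stronger than strong shape for coronated ANRs (\cite{me}). V. Zemlyanoy proved
that the fine shape category of metrizable spaces \textit{is} a localization of
their homotopy category (\cite{ze}). These results do not decide the localization
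problem for strong shape, since an invariant of fine shape need not invert all
strong shape equivalences.

The harmonic archipelago is due to W. Bogley and A. Sieradski (\cite{bs}).
General archipelagos, and their description as mapping cones, come from
\cite{chm}. The \v{C}ech cohomology of the harmonic archipelago was computed in
\cite{kr}.

The shape of a higher topos as a left exact functor was defined in
\cite[Def. 5.3.2]{tv}, and compared with strong shape in \cite[\S 7.1]{lu}.
A recent account is \cite{le}. Reduced powers of rings are classical, and so is
the diagonal argument in Proposition \ref{pring}. We do not know of an earlier
use of the ring $Q^{*}$ in shape theory. \\

\noindent\textbf{Notations and conventions.} $\mathsf{Top}$ is the category of
all topological spaces. Its homotopy category $\HTop$ has as morphisms the
homotopy classes of continuous maps, denoted by $[X,Y]$. Localizations are formed
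in a larger universe. ANRs are metrizable. We write $\mathcal{S}$ for the
$\infty$-category of homotopy types, whose objects we represent by ANRs or by CW
complexes. Our reference for $\infty$-topoi is \cite{lu}, and $\Shv(X)$ is the
$\infty$-topos of sheaves on $X$.

We put $\N=\{1,2,\dots\}$. For an abelian group $V$, the product and the sum of
countably many copies of $V$ are $V^{\N}$ and $V^{(\N)}$. ``Almost all'' means
all but finitely many. \v{C}ech cohomology is $\check{H}^{q}(X;V)=[X,K(V,q)]$.
For metrizable $X$ it is naturally isomorphic to the cohomology of $\Shv(X)$ with
constant coefficients $V$ (\cite[Thm. 7.1.0.1]{lu}).

\section{Shape and strong shape}

This section recalls the definitions and the few properties we need.

\subsection{The shape categories}

For a space $X$ and an ANR $P$, let $\Map(X,P)$ be the Kan complex whose
$n$-simplices are the continuous maps $X\times\Delta^{n}\rightarrow P$. The
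functor $P\mapsto\Map(X,P)$ from $\mathcal{S}$ to $\mathcal{S}$ is accessible and
left exact. It is therefore corepresented by a pro-object
$\Pi(X)\in\mathrm{Pro}(\mathcal{S})$.

\begin{df}
The categories $\SSh$ and $\Sh$ have all topological spaces as objects.
\begin{enumerate}
\item A \emph{strong shape morphism} from $X$ to $Y$ is a homotopy class of
morphisms $\Pi(X)\rightarrow\Pi(Y)$.
\item A \emph{shape morphism} from $X$ to $Y$ is a natural transformation
$[Y,-]\rightarrow[X,-]$ of functors on the homotopy category of ANRs.
\item A continuous map is a \emph{strong shape equivalence} (resp. a \emph{shape
equivalence}) if it becomes invertible in $\SSh$ (resp. in $\Sh$).
\end{enumerate}
\end{df}

These are the usual categories. See \cite{ms} for $\Sh$, and \cite{gu,ba,ma} for
the equivalent descriptions of $\SSh$. There are functors
$\HTop\rightarrow\SSh\rightarrow\Sh$, and \v{C}ech cohomology factors through
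$\Sh$. We will use the following standard facts.

\begin{enumerate}
\item[(P1)] If $X$ is a CW complex, $\Pi(X)$ is the constant pro-object $X$.
\item[(P2)] The functor $\Pi$ sends double mapping cylinders to pushouts, because
$\Map(-,P)$ sends them to homotopy pullbacks. Pushouts of towers are computed
levelwise. In particular, \v{C}ech cohomology has Mayer--Vietoris sequences for
double mapping cylinders.
\item[(P3)] If $X$ is the limit of a tower of finite complexes $X_{m}$, then
$\Pi(X)\simeq\{X_{m}\}_{m}$.
\end{enumerate}

\subsection{Shrinking wedges}

Let $L=(L_{j})_{j\in\N}$ be a sequence of pointed connected CW complexes. Its
\textit{shrinking wedge} $E$ is the subspace of $\prod_{j}L_{j}$ formed by the
points having at most one coordinate different from the base point. Every
neighborhood of the base point $*\in E$ contains almost all the $L_{j}$. We also
consider the ordinary CW wedges
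$$W=\bigvee_{j\geq 1}L_{j},\qquad W_{m}=\bigvee_{j\geq m}L_{j}.$$
There is a continuous bijection $W\rightarrow E$, and there are retractions
$r_{m}$ of $E$ onto $L_{1}\vee\dots\vee L_{m-1}=W/W_{m}$.

\begin{lem}\label{lwedge}
The maps $r_{m}$ induce an equivalence $\Pi(E)\simeq\{W/W_{m}\}_{m}$.
\end{lem}

\textit{Proof:} We must show that the inclusion
$\bigcup_{m}\Map(W/W_{m},P)\subset\Map(E,P)$ is a weak equivalence. Every ANR is
a retract of an open subset of a normed space, so we may assume that $P$ is such
an open subset. Let $f:E\times\Delta^{n}\rightarrow P$ be a map whose restriction
to $E\times\partial\Delta^{n}$ factors through $r_{l}\times 1$. Choose
$\varepsilon>0$ such that $P$ contains the $\varepsilon$-neighborhood of the
compact set $f(\{*\}\times\Delta^{n})$. By compactness of $\Delta^{n}$ there is
$m\geq l$ such that $\|f(x,s)-f(*,s)\|<\varepsilon$ for all $s\in\Delta^{n}$,
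$j\geq m$ and $x\in L_{j}$. The linear homotopy from $f$ to
$f\circ(r_{m}\times 1)$ then stays in $P$, and it is stationary on
$E\times\partial\Delta^{n}$. \hfill $\Box$

\section{Reduced power cohomology}

We fix a field $k$. The invariant is defined first for $\infty$-topoi, which
covers metrizable spaces, and is then extended to all spaces.

\subsection{The case of topoi}

Let $\X$ be an $\infty$-topos. Sheaves of $k$-module spectra on $\X$ form a
presentable, stable, symmetric monoidal $\infty$-category $D(\X)$. Its unit is
the constant sheaf $k_{\X}$.

\begin{df}\label{dq}
Let $\mathcal{Q}_{\X}$ be the commutative algebra in $D(\X)$ given by
$$\mathcal{Q}_{\X}:=\colim_{n}\ \prod_{i\geq n}k_{\X},$$
the transition maps being the projections. The \emph{reduced power cohomology} of
$\X$ is the graded $k$-algebra $Q^{*}(\X;k):=H^{*}(\X;\mathcal{Q}_{\X})$.
\end{df}

The products here are taken in $D(\X)$, and in general they are not constant
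sheaves. Products and filtered colimits of algebras are computed on underlying
objects.

Let $f:\X\rightarrow\mathcal{Y}$ be a geometric morphism. The functor $f^{*}$ is
symmetric monoidal and preserves colimits. The canonical maps
$f^{*}\prod_{i\geq n}k_{\mathcal{Y}}\rightarrow\prod_{i\geq n}k_{\X}$ thus give a
morphism of algebras $f^{*}\mathcal{Q}_{\mathcal{Y}}\rightarrow\mathcal{Q}_{\X}$,
compatibly with composition. This makes $Q^{*}(-;k)$ a contravariant functor to
graded $k$-algebras. If $f$ is an open embedding then $f^{*}$ has a left adjoint,
so it preserves products and
$f^{*}\mathcal{Q}_{\mathcal{Y}}\simeq\mathcal{Q}_{\X}$.

\begin{prop}\label{pseq}
There is a long exact sequence, natural in $\X$,
$$\cdots\rightarrow H^{q}(\X;k^{(\N)})\rightarrow H^{q}(\X;k)^{\N}
\rightarrow Q^{q}(\X;k)\rightarrow H^{q+1}(\X;k^{(\N)})\rightarrow\cdots$$
The first map is given by the coordinate projections, and the second is
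multiplicative.
\end{prop}

\textit{Proof:} Take the colimit over $n$ of the fiber sequences
$$\bigoplus_{i<n}k_{\X}\longrightarrow\prod_{i\geq 1}k_{\X}
\longrightarrow\prod_{i\geq n}k_{\X}.$$
We get a natural fiber sequence
$\bigoplus_{i}k_{\X}\rightarrow\prod_{i}k_{\X}\rightarrow\mathcal{Q}_{\X}$, whose
second map is a morphism of algebras. The first term is the constant sheaf with
value $k^{(\N)}$, since the constant sheaf functor preserves sums. The second
term has cohomology $H^{q}(\X;k)^{\N}$, since global sections preserve products.
\hfill $\Box$

\subsection{The case of topological spaces}

Let $X$ be any space, and let $\Lambda(X)$ be the set of continuous pseudometrics
on $X$ bounded by $1$. Write $d\preceq d'$ if the identity
$(X,d')\rightarrow(X,d)$ is continuous. Every sequence $(d_{n})$ has the upper
bound $\sum 2^{-n}d_{n}$, so $\Lambda(X)$ is countably directed. The metric
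quotients $X_{d}$ of the spaces $(X,d)$ form an inverse system under $X$.

\begin{lem}\label{lmetric}
For every ANR $P$ one has $[X,P]=\colim_{d\in\Lambda(X)}[X_{d},P]$.
\end{lem}

\textit{Proof:} Any map from $X$ to a metrizable space factors through some
$X_{d}$, which gives surjectivity. Suppose that $f,g:X_{d}\rightarrow P$ become
homotopic on $X$. The homotopy is a map from $X$ to the metrizable space
$P^{[0,1]}$, so it factors through $X_{d'}$ for some $d'\succeq d$. As
$X\rightarrow X_{d'}$ is onto, this is a homotopy between the pullbacks of $f$
and $g$ to $X_{d'}$. \hfill $\Box$

\begin{df}
\begin{enumerate}
\item For a topological space $X$ we put
$$Q^{*}(X;k):=\colim_{d\in\Lambda(X)}Q^{*}(\Shv(X_{d});k).$$
\item A continuous map is a \emph{$k$-equivalence} if it induces an isomorphism
on $\check{H}^{*}(-;V)$ for every $k$-vector space $V$.
\end{enumerate}
\end{df}

Pulling back pseudometrics makes $Q^{*}(-;k)$ a contravariant functor on
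$\mathsf{Top}$. If $X$ is metrizable then $\Lambda(X)$ has a largest element, and
$Q^{*}(X;k)=Q^{*}(\Shv(X);k)$. Every shape equivalence is a $k$-equivalence.

\begin{prop}\label{pinv}
The natural exact sequence of Proposition \ref{pseq} holds for all topological
spaces, with \v{C}ech cohomology in place of $H^{*}$. Every $k$-equivalence
induces an isomorphism of graded algebras on $Q^{*}(-;k)$. In particular
$Q^{*}(-;k)$ is a functor on $\HTop$.
\end{prop}

\textit{Proof:} Take the colimit of the exact sequences of the $\Shv(X_{d})$.
Countably directed colimits are exact and commute with countable products, so
Lemma \ref{lmetric} identifies the terms. The second assertion follows from the
five lemma. The third follows by applying the second to the projection
$X\times[0,1]\rightarrow X$. \hfill $\Box$ \\

Two rules will suffice for our computations.

\begin{lem}\label{lrules}
\begin{enumerate}
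\item If $K$ is compact metrizable, there is a natural multiplicative
isomorphism
$$Q^{q}(K;k)\simeq\check{H}^{q}(K;k)^{\N}/\check{H}^{q}(K;k)^{(\N)}.$$
\item If a metrizable space $X$ is the union of open subsets
$U_{1}\subset U_{2}\subset\cdots$, there are exact sequences
$$0\rightarrow{\lim_{n}}^{1}\,Q^{q-1}(U_{n};k)\rightarrow Q^{q}(X;k)
\rightarrow\lim_{n}Q^{q}(U_{n};k)\rightarrow 0.$$
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ The \v{C}ech cohomology of $K$ commutes with direct sums of
coefficients. Hence, in every degree, the first map of Proposition \ref{pseq} is
the inclusion of the sum in the product.

$(2)$ The sheaf $\mathcal{Q}_{\Shv(X)}$ restricts on $U_{n}$ to
$\mathcal{Q}_{\Shv(U_{n})}$, and its global sections are the homotopy limit of
its sections over the $U_{n}$. The stated sequence is the Milnor sequence of this
limit. \hfill $\Box$

\section{Archipelagos}

In this section $L=(L_{j})_{j\in\N}$ is a sequence of pointed connected
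\textit{finite} CW complexes. We keep the notations $E$, $W$ and $W_{m}$ of
\S 2.2.

\subsection{Three models}

Let $C_{j}=(L_{j}\times[0,1])/(L_{j}\times\{1\})$ be the cone on $L_{j}$, pointed
by the base point of $L_{j}=L_{j}\times\{0\}$. We put
$\Sigma L_{j}=C_{j}/L_{j}$. Let $C$ be the CW wedge of the $C_{j}$, and
$\widehat{C}$ their shrinking wedge. The space $\widehat{C}$ is compact
metrizable, and it contains the compact subspaces
$$B_{n}:=E\cup C_{1}\cup\dots\cup C_{n-1}.$$
Let $h:\widehat{C}\rightarrow[0,1]$ be the height function $(x,t)\mapsto t$. It
is continuous except at the base point.

\begin{df}
\begin{enumerate}
\item $A(L)$ is the set $\widehat{C}$, with the topology induced by the injection
$(\mathrm{id},h):\widehat{C}\rightarrow\widehat{C}\times[0,1]$.
\item $B(L)$ is the pushout $E\cup_{W}C$, or equivalently the colimit of the
$B_{n}$.
\item $T(L)$ is the subspace $\bigcup_{n}B_{n}\times[n,n+1]$ of
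$\widehat{C}\times[1,\infty)$.
\end{enumerate}
\end{df}

The three constructions are functorial for sequences of pointed maps. If all the
$L_{j}$ are equal to the same complex, we use that complex as the argument. For
instance $A(S^{1})$ is a model of the harmonic archipelago.

The space $T(L)$ is closed in $\widehat{C}\times[1,\infty)$. It is thus locally
compact, separable and metrizable, and it is clearly connected. By the countable
sum theorem its dimension is at most $2+\sup_{j}\dim L_{j}$.

\begin{lem}\label{lmodels}
The spaces $A(L)$, $B(L)$ and $T(L)$ are homotopy equivalent. The equivalence
between the first two is pointed.
\end{lem}

\textit{Proof:} The space $T(L)$ is the mapping telescope of the closed
cofibrations $B_{n}\subset B_{n+1}$. Its projection to the colimit $B(L)$ is
therefore a homotopy equivalence.

For the comparison with $A(L)$ (compare \cite[Prop. 13]{chm}), note that the
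identity $B(L)\rightarrow A(L)$ is continuous. Define on each cone
$$\varphi_{s}(x,t)=\big(x,\,(1-s)t+s\max(0,2t-1)\big),\qquad s\in[0,1].$$
This homotopy fixes $E$ and preserves every cone, so it is continuous on $B(L)$
and on $\widehat{C}$. Since $h\circ\varphi_{s}$ is a continuous function of $h$
and $s$, it is also continuous on $A(L)$.

It remains to see that $\varphi_{1}$ is continuous as a map
$A(L)\rightarrow B(L)$. This is clear on each open set $C_{j}\setminus\{*\}$. On
the open set $\{h<1/2\}$ the map $\varphi_{1}$ takes its values in $E$, which has
the same topology in $\widehat{C}$ and in $B(L)$. \hfill $\Box$

\subsection{The strong shape of an archipelago}

\begin{prop}\label{pshape}
There is an equivalence, natural in $L$,
$$\Pi(B(L))\simeq\Big\{\bigvee_{j\geq m}\Sigma L_{j}\Big\}_{m},$$
where the wedges are CW wedges and the bonding maps are the inclusions.
\end{prop}

\textit{Proof:} The retractions $r_{m}$ give natural maps, compatible as $m$
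varies,
$$B(L)=E\cup_{W}C\longrightarrow(W/W_{m})\cup_{W}C=C/W_{m}.$$
As $W\subset C$ is a closed cofibration, both pushouts are homotopy equivalent to
the corresponding double mapping cylinders. By (P1), (P2) and Lemma \ref{lwedge}
we obtain $\Pi(B(L))\simeq\{C/W_{m}\}_{m}$. Now
$$C/W_{m}=C_{1}\vee\dots\vee C_{m-1}\vee\bigvee_{j\geq m}\Sigma L_{j}.$$
The inclusion of the last summand is a homotopy equivalence. It is natural in $L$
and commutes with the bonding maps. \hfill $\Box$

\subsection{The reduced power cohomology of an archipelago}

The space $B_{n}$ is the shrinking wedge of
$C_{1},\dots,C_{n-1},L_{n},L_{n+1},\dots$. By Lemma \ref{lwedge}, for $q>0$ one
has
$$\check{H}^{q}(B_{n};k)=R_{n}^{q}:=\bigoplus_{j\geq n}H^{q}(L_{j};k).$$
Products are computed summand by summand, and restriction from $B_{n+1}$ to
$B_{n}$ is the inclusion $R^{q}_{n+1}\subset R^{q}_{n}$. We say that a sequence
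$(a_{i})$ in $R^{q}_{1}$ \textit{escapes} if, for each $n$, one has
$a_{i}\in R^{q}_{n}$ for almost all $i$.

\begin{prop}\label{pring}
\begin{enumerate}
\item For $q>0$, the group $Q^{q}(T(L);k)$ is the group of escaping sequences in
$R_{1}^{q}$ modulo the finitely supported ones. Products are computed term by
term.
\item Let $r>0$. The product $Q^{r}\otimes Q^{r}\rightarrow Q^{2r}$ of $T(L)$ is
zero if and only if the cup product
$H^{r}(L_{j};k)\otimes H^{r}(L_{j};k)\rightarrow H^{2r}(L_{j};k)$ is zero for
almost all $j$.
\end{enumerate}
\end{prop}

\textit{Proof:} $(1)$ Let $U_{n}\subset T(L)$ be the open subset where the last
coordinate is less than $n+1$. Moving that coordinate linearly to $n$ deforms
$U_{n}$ onto $B_{n}\times\{n\}$. Under these equivalences the inclusion
$U_{n}\subset U_{n+1}$ corresponds to $B_{n}\subset B_{n+1}$. By Proposition
\ref{pinv} and Lemma \ref{lrules} $(1)$, the tower $Q^{0}(U_{n};k)$ is constant,
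and for $q>0$
$$Q^{q}(U_{n};k)=(R^{q}_{n})^{\N}/(R^{q}_{n})^{(\N)}.$$
The transition maps are injective. The limit is thus the intersection of these
groups, which is the group in the statement.

We claim that $\lim^{1}$ of this tower vanishes. Let
$\xi_{n}\in Q^{q}(U_{n};k)$ be given for all $n$, represented by sequences
$(\xi_{n,i})_{i}$ in $R_{n}^{q}$. Put
$$\eta_{n,i}=\sum_{n\leq m\leq i}\xi_{m,i}\ \in R^{q}_{n}.$$
Then $\eta_{n,i}-\eta_{n+1,i}=\xi_{n,i}$ for $i\geq n$. The classes $\eta_{n}$ of
the sequences $(\eta_{n,i})_{i}$ therefore satisfy
$\eta_{n}-\eta_{n+1}=\xi_{n}$, which proves the claim. By Lemma \ref{lrules}
$(2)$, the multiplicative map
$Q^{*}(T(L);k)\rightarrow\lim_{n}Q^{*}(U_{n};k)$ is bijective.

$(2)$ Suppose that the cup product of $L_{j}$ vanishes in degree $r$ for all
$j\geq n$. If $(a_{i})$ and $(b_{i})$ escape, then $a_{i}$ and $b_{i}$ lie in
$R^{r}_{n}$ for almost all $i$, and for such $i$ one has $a_{i}b_{i}=0$.

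Conversely, suppose that there are $j_{1}<j_{2}<\cdots$ and classes
$a_{i},b_{i}\in H^{r}(L_{j_{i}};k)$ with $a_{i}b_{i}\neq 0$. The sequences
$(a_{i})$ and $(b_{i})$ escape, and their product is not finitely supported.
\hfill $\Box$

\section{Comparison between localizations and shape categories}

We fix $r\geq 1$. For an integer $e\geq 0$ let
$w_{e}:S^{2r-1}\rightarrow S^{r}\vee S^{r}$ be a pointed self-map of $S^{2r-1}$
of degree $e$, followed by the Whitehead product (the commutator if $r=1$). We
put
$$Y_{e}:=(S^{r}\vee S^{r})\cup_{w_{e}}D^{2r}.$$
These complexes have the following two properties.

\begin{enumerate}
\item[(a)] The suspension of $w_{e}$ is null-homotopic. Hence
$\Sigma Y_{e}\simeq S^{r+1}\vee S^{r+1}\vee S^{2r+1}$ as pointed spaces, for
every $e$.
\item[(b)] For a prime $p$, the cup product of classes of degree $r$ in
$H^{*}(Y_{e};\F_{p})$ vanishes identically if and only if $p$ divides $e$.
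Indeed, there is a map $Y_{e}\rightarrow Y_{1}\simeq S^{r}\times S^{r}$ which is
the identity on $S^{r}\vee S^{r}$ and has degree $e$ on the top cell.
\end{enumerate}

\subsection{Objects}

Let $J$ be any set of primes, and let $e_{j}\geq 1$ be the product of the
elements of $J$ which are at most $j$. We write $A_{J}$, $B_{J}$ and $T_{J}$ for
the three archipelagos of the sequence $L_{j}=Y_{e_{j}}$.

\begin{thm}\label{tobj}
\begin{enumerate}
\item All the spaces $T_{J}$ have the same strong shape.
\item If a prime $p$ belongs to exactly one of $J$ and $J'$, the graded algebras
$Q^{*}(T_{J};\F_{p})$ and $Q^{*}(T_{J'};\F_{p})$ are not isomorphic.
\item If $J\neq J'$, no zigzag of shape equivalences of topological spaces joins
$T_{J}$ to $T_{J'}$. More generally, they are isomorphic neither in
$\HTop[se^{-1}]$ nor in $\HTop[sse^{-1}]$.
\end{enumerate}
\end{thm}

\textit{Proof:} $(1)$ By Lemma \ref{lmodels} and Proposition \ref{pshape},
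$\Pi(T_{J})$ is the tower $\{\bigvee_{j\geq m}\Sigma Y_{e_{j}}\}_{m}$. The
equivalences of (a), applied to each summand, identify it levelwise with a tower
that does not depend on $J$.

$(2)$ If $p\in J$ then $p$ divides almost all the $e_{j}$, and if $p\notin J$ it
divides none of them. By (b) and Proposition \ref{pring} $(2)$, the product
$Q^{r}\otimes Q^{r}\rightarrow Q^{2r}$ of $T_{J}$ over $\F_{p}$ is zero if and
only if $p\in J$.

$(3)$ By Proposition \ref{pinv} the functor $Q^{*}(-;\F_{p})$, with values in
graded algebras, factors through both localizations. Now apply $(2)$.
\hfill $\Box$ \\

For $r=1$ this is the family announced in the introduction. Its cardinality is
the largest possible, as there are only $2^{\aleph_{0}}$ locally compact
separable metrizable spaces up to homeomorphism.

\subsection{Morphisms}

To distinguish morphisms in a localization we use a standard calculus of
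fractions argument.

\begin{lem}\label{lfrac}
Let $k$ be a field, and suppose that $f,g:X\rightarrow Y$ become equal in the
localization of $\HTop$ at the $k$-equivalences. Then the graded algebras
$Q^{*}(\Cone(f);k)$ and $Q^{*}(\Cone(g);k)$ of their mapping cones are
isomorphic.
\end{lem}

\textit{Proof:} We first check that the $k$-equivalences admit a calculus of left
fractions in $\HTop$, in the sense of \cite[Ch. I, \S 2]{gz}. They contain the
identities and have the two out of three property. By Mayer--Vietoris they are
stable under homotopy cobase change, which gives the Ore condition.

For the cancellation condition, let $u,v:X\rightarrow Y$ be maps and let
$t:X'\rightarrow X$ be a $k$-equivalence with $ut\simeq vt$. Let $D$ be the
double mapping cylinder of $X\leftarrow X'\rightarrow X$. Each of the two
inclusions $X\rightarrow D$ is a $k$-equivalence, and hence so is the fold map
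$D\rightarrow X$. The homotopy defines a map $D\rightarrow Y$ which restricts to
$u$ and $v$ on the two copies of $X$. The homotopy cobase change
$s:Y\rightarrow Y'$ of the fold map along it is a $k$-equivalence, and
$su\simeq sv$.

By the description of morphisms in a category of left fractions, the hypothesis
now gives a $k$-equivalence $s:Y\rightarrow Y'$ with $sf\simeq sg$. By
Mayer--Vietoris,
$$\Cone(f)\longrightarrow\Cone(sf)\simeq\Cone(sg)\longleftarrow\Cone(g)$$
is a zigzag of $k$-equivalences. We conclude by Proposition \ref{pinv}.
\hfill $\Box$

\begin{thm}\label{tmor}
The functors $\lambda_{s}:\HTop[sse^{-1}]\rightarrow\SSh$ and
$\lambda:\HTop[se^{-1}]\rightarrow\Sh$ are neither full nor faithful.
\end{thm}

\textit{Proof:} We begin with fullness. Let $p$ belong to $J$ but not to $J'$,
and let $\alpha:T_{J}\rightarrow T_{J'}$ be an isomorphism in $\SSh$ (resp. in
$\Sh$). Suppose that $\alpha$ is the image of a morphism $\beta$ of the
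localization. The whole exact sequence of Proposition \ref{pinv}, for
$k=\F_{p}$, is a functor on the localization. Thus $\beta$ induces a morphism of
exact sequences, which is multiplicative on $Q^{*}$. On the \v{C}ech cohomology
terms this morphism is induced by $\alpha$, so it is bijective there. By the five
lemma it is bijective on $Q^{*}$, contradicting Theorem \ref{tobj} $(2)$.

For faithfulness, consider the maps
$$f_{e}:=B(w_{e}):B(S^{2r-1})\longrightarrow B(S^{r}\vee S^{r}),\qquad e=0,1.$$
The maps $\Sigma w_{0}$ and $\Sigma w_{1}$ are null-homotopic and have a simply
connected target, so they are homotopic as pointed maps. We use such a homotopy
on each summand of the towers of Proposition \ref{pshape}. This shows that
$f_{0}=f_{1}$ in $\SSh$, and hence in $\Sh$.

Let $Z_{e}$ be the double mapping cylinder of
$$B(D^{2r})\longleftarrow B(S^{2r-1})\stackrel{f_{e}}{\longrightarrow}
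B(S^{r}\vee S^{r}).$$
Suspensions and wedges preserve homotopy pushouts. By Proposition \ref{pshape}
and (P2), the natural map $Z_{e}\rightarrow B(Y_{e})$ is therefore a strong shape
equivalence. By the same proposition $B(D^{2r})$ has the strong shape of a point,
so the map $Z_{e}\rightarrow\Cone(f_{e})$ which collapses it is a strong shape
equivalence too. Hence
$$Q^{*}(\Cone(f_{e});\F_{2})\simeq Q^{*}(T(Y_{e});\F_{2}).$$
By (b) and Proposition \ref{pring}, the product in degree $r$ is zero for $e=0$
and non-zero for $e=1$. Lemma \ref{lfrac} shows that $f_{0}$ and $f_{1}$ remain
distinct when all $\F_{2}$-equivalences are inverted. A fortiori they are
distinct in $\HTop[se^{-1}]$ and in $\HTop[sse^{-1}]$. \hfill $\Box$

\begin{cor}
Theorems \ref{tobj} and \ref{tmor} remain true if $\mathsf{Top}$ is replaced by
any full subcategory containing the finite-dimensional, locally compact,
separable metrizable spaces. This applies to Polish, metrizable, paracompact and
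locally compact spaces.
\end{cor}

\textit{Proof:} The localizations of such a subcategory map to those of
$\mathsf{Top}$, compatibly with the comparison functors. By Lemma \ref{lmodels},
the sources and targets of $\alpha$, $f_{0}$ and $f_{1}$ may all be taken of the
form $T(L)$. \hfill $\Box$

\section{Further examples and applications}

\subsection{Homotopy types of topoi}

The shape of an $\infty$-topos $\X$ is the pro-object corepresenting the functor
which sends a homotopy type $P$ to the global sections of the constant sheaf with
value $P$ (\cite[Def. 5.3.2]{tv}, \cite[\S 7.1.6]{lu}). For a metrizable space
$X$, the shape of $\Shv(X)$ is $\Pi(X)$ (\cite[\S 7.1]{lu}).

\begin{cor}\label{ctopos}
The $\infty$-topoi $\Shv(T_{J})$ all have the same shape. If $J\neq J'$, then
$\Shv(T_{J})$ and $\Shv(T_{J'})$ do not become equivalent after inverting the
geometric morphisms which induce isomorphisms on cohomology with all constant
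coefficients. In particular, the shape functor from $\infty$-topoi localized at
the shape equivalences to $\mathrm{Pro}(\mathcal{S})$ is not fully faithful.
\end{cor}

\textit{Proof:} By Proposition \ref{pseq} and the five lemma, such geometric
morphisms induce isomorphisms of graded algebras on $Q^{*}(-;\F_{p})$ for every
$p$. The statement follows from Theorem \ref{tobj} $(1)$ and $(2)$.
\hfill $\Box$ \\

A Grothendieck topos has the same cohomology as its associated $1$-localic
$\infty$-topos. It follows that, for $J\neq J'$, the topoi of sheaves of sets on
$T_{J}$ and $T_{J'}$ are not joined by any zigzag of weak equivalences in the
sense of Artin and Mazur (\cite{am}).

\subsection{Fine shape}

Following \cite{me}, a \textit{coronated ANR} is a metrizable space containing a
compact subset whose complement is an ANR. We need one result of \cite{me},
namely that fine shape is stronger than compactly generated strong shape. It says
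that if two metrizable spaces are fine shape equivalent, then their direct
systems of compact subsets are isomorphic as ind-objects of the strong shape
category of compacta.

Recall also that the Steenrod--Sitnikov homotopy group $\pi_{n}^{SS}(X)$ is the
colimit of the Steenrod homotopy groups of the compact subsets of $X$ containing
the base point. For the limit of a tower of finite complexes and retractions, the
Steenrod homotopy group is the limit of the homotopy groups, as the $\lim^{1}$
term vanishes.

\begin{cor}\label{cfine}
\begin{enumerate}
\item The spaces $A_{J}$ are connected, locally connected coronated ANRs. They
all have the same strong shape, and they have pairwise distinct fine shapes.
\item For $r=2$, the group $\pi_{3}^{SS}(A_{J})$ contains an element of prime
order $p$ if and only if $p\in J$.
\end{enumerate}
\end{cor}

\textit{Proof:} $(1)$ The complement of the base point in $A_{J}$ is the disjoint
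union of the ANRs $C_{j}\setminus\{*\}$. Take the union of small connected
neighborhoods of $*$ in $C_{1},\dots,C_{n-1}$ and of the sets
$L_{j}\times[0,\varepsilon)$ for $j\geq n$. Such unions are connected, and form a
basis of neighborhoods of $*$. This proves the first assertion. The strong shapes
agree by Lemma \ref{lmodels} and Theorem \ref{tobj}.

Consider the following property of a metrizable space: every compact subset $K$
lies in a compact subset $K'$ such that the product of any two elements of
$\check{H}^{r}(K';\F_{p})$ restricts to zero on $K$. It depends only on the
pro-algebra $\{\check{H}^{*}(K;\F_{p})\}_{K}$, so it is invariant under fine
shape equivalence, and in particular under homotopy equivalence. For $T_{J}$ this
pro-algebra is the tower $\{\check{H}^{*}(B_{n};\F_{p})\}_{n}$ of \S 4.3. By (b),
the property holds for $A_{J}$ if and only if $p\in J$.

$(2)$ We may compute in $B_{J}$, where every compact subset lies in some $B_{n}$.
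This gives
$$\pi_{3}^{SS}(A_{J})=\colim_{n}\ \lim_{m}\
\pi_{3}(Y_{e_{n}}\vee\dots\vee Y_{e_{m}}).$$
The group $\pi_{3}$ of a finite wedge of $2$-spheres is free abelian on the Hopf
maps and on the Whitehead products of distinct spheres. The $4$-cell of
$Y_{e_{j}}$ kills $e_{j}$ times the Whitehead product of its two spheres. The
maps in the limit and in the colimit each collapse one summand $Y_{e_{j}}$. They
kill the generators involving that summand and preserve the others. Hence
$\pi_{3}^{SS}(A_{J})$ is the direct sum of a torsion-free group and of
$\prod_{j}(\Z/e_{j})/\bigoplus_{j}(\Z/e_{j})$. The latter group has $p$-torsion
exactly when $p$ divides infinitely many $e_{j}$, that is, when $p\in J$.
\hfill $\Box$

\subsection{Fundamental pro-groups}

The ring $Q^{*}$ exists because a direct sum of sheaves is an ideal in their
product. A non-abelian form of this fact restricts the pro-homotopy types that
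come from spaces.

Let $M_{i}$ and $N_{i}$, $i\in\N$, be groups. We consider the discrete groups
$$M=\prod_{i}M_{i},\qquad N=\bigoplus_{i}N_{i}\subset\prod_{i}N_{i},\qquad
G=\prod_{i}(M_{i}*N_{i}),$$
where $*$ is the free product. There are projections from $G$ to $M$ and to
$\prod_{i}N_{i}$.

\begin{lem}\label{llift}
Let $X$ be a space, $u\in[X,K(M,1)]$ and $v\in[X,K(N,1)]$. Assume that each
component $u_{i}\in[X,K(M_{i},1)]$ is trivial. Then there exists
$g\in[X,K(G,1)]$ whose two projections are $u$ and the image of $v$.
\end{lem}

\textit{Proof:} By Lemma \ref{lmetric}, and since $\Lambda(X)$ is countably
directed, we may assume that $X$ is metrizable. Then $u$ and $v$ classify
principal bundles. They are given by locally constant cocycles $m_{\alpha\beta}$
and $n_{\alpha\beta}$ on a common open cover $(V_{\alpha})$. As $u_{i}$ is
trivial, there are locally constant maps
$f_{\alpha,i}:V_{\alpha}\rightarrow M_{i}$ such that
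$m_{\alpha\beta,i}=f_{\alpha,i}^{-1}f_{\beta,i}$. Put
$$g_{\alpha\beta,i}:=f_{\alpha,i}^{-1}\,n_{\alpha\beta,i}\,f_{\beta,i}\ \in
M_{i}*N_{i}.$$
The functions $g_{\alpha\beta}=(g_{\alpha\beta,i})_{i}$ satisfy the cocycle
identity and have the required projections.

We must check that they are locally constant with values in the discrete group
$G$. Work on an open set where $m_{\alpha\beta}$ and $n_{\alpha\beta}$ are
constant. For almost all $i$ one has $n_{\alpha\beta,i}=1$ there, and then
$g_{\alpha\beta,i}=m_{\alpha\beta,i}$ is constant. The remaining components are
finite in number, and each is locally constant. \hfill $\Box$ \\

We call a tower of abelian groups \textit{pro-finitely generated} if it is
isomorphic, as a pro-group, to a tower of finitely generated groups.
Equivalently, for each $n$ the image of some later term in the $n$-th term is
finitely generated.

\begin{thm}\label{tpi}
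A tower $\{\Gamma_{n}\}$ of countable abelian groups is isomorphic to the
fundamental pro-group of a connected pointed topological space if and only if it
is Mittag-Leffler or pro-finitely generated.
\end{thm}

\textit{Proof:} Suppose that $\{\Gamma_{n}\}$ is the fundamental pro-group of $X$
and has neither property. If one of the two conditions fails at some index, it
fails at all larger indices. So we may assume that the images
$I_{n}\subset\Gamma_{1}$ of the $\Gamma_{n}$ do not stabilize, and that none of
them is finitely generated. Write $\Gamma_{1}$ as an increasing union of finitely
generated subgroups $F_{i}$. Put $M_{i}=\Gamma_{1}/I_{i}$ and
$N_{i}=\Gamma_{1}/F_{i}$. The quotient maps define homomorphisms
$u:\Gamma_{1}\rightarrow M$ and $v:\Gamma_{1}\rightarrow N$.

For any group $H$, the set $[X,K(H,1)]$ is
$\colim_{n}\mathrm{Hom}(\Gamma_{n},H)$ modulo conjugation. Since $u_{i}$ kills
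$I_{i}$, Lemma \ref{llift} applies. For some $n$ it yields a homomorphism
$g:\Gamma_{n}\rightarrow G$ whose projections are induced by $u$ and $v$.
Conjugation plays no role here, because $M$ and $\prod_{i}N_{i}$ are abelian.

Choose $i>n$ with $I_{i}\neq I_{n}$. The abelian subgroup $g_{i}(\Gamma_{n})$ of
$M_{i}*N_{i}$ projects onto $I_{n}/I_{i}\neq 0$ in $M_{i}$. In $N_{i}$ it
projects onto $(I_{n}+F_{i})/F_{i}$, which is not finitely generated. By Kurosh's
theorem, however, an abelian subgroup of a free product is cyclic or conjugate
into one of the factors. This is a contradiction.

Conversely, a tower of finitely generated abelian groups is realized by a tower
of pointed connected finite $2$-complexes. By (P3) the limit of this tower is a
continuum with the required fundamental pro-group.

A Mittag-Leffler tower may be replaced by its tower of stable images, so we
assume that the bonding maps are onto. Choose countably many elements of
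$\lim_{n}\Gamma_{n}$ which map onto every $\Gamma_{n}$. They give a countable
free group $F$ with compatible surjections $F\rightarrow\Gamma_{n}$, whose
kernels $\Phi_{n}$ decrease. Let $U$ be a wedge of circles with fundamental group
$F$. Let $L_{j}$ be a wedge of circles indexed by $\Phi_{j}$, mapped to $U$ by
the corresponding loops. With the notations of \S 2.2, let $X$ be the double
mapping cylinder of $U\leftarrow W\rightarrow E$. By (P1), (P2) and Lemma
\ref{lwedge}, $\Pi(X)$ is the tower of homotopy pushouts of
$U\leftarrow W\rightarrow W/W_{m}$. By van Kampen's theorem its tower of
fundamental groups is $\{F/\Phi_{m}\}=\{\Gamma_{m}\}$. \hfill $\Box$ \\

For example, the tower of inclusions $\{\bigoplus_{j\geq m}\Z\}_{m}$ is not the
fundamental pro-group of any space. By Proposition \ref{pshape} it is
nevertheless the second homotopy pro-group of $A(S^{1})$.

The spaces $A_{J}$ have dimension three when $r=1$, and the obstruction comes
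from cup products of classes of positive degree. We do not know what happens in
the lowest dimension.

\begin{Q}
Are two one-dimensional separable metrizable spaces of the same strong shape
always joined by a zigzag of strong shape equivalences?
\end{Q}

\end{document}
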